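\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IT}{\mathbb{T}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bs}{\backslash}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title{The Cuntz-Krieger algebras of one-relator categories of paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the boundary of every finitely generated one-relator monoid that is a category of paths. From this we obtain the relations defining its Cuntz-Krieger algebra, compute the $K$-theory, and decide when the reduced algebra is simple and purely infinite. The main case is that of two generators, where Spielberg treated the Baumslag-Solitar monoids. Among the non-reversible two-generator monoids there are exactly three further exceptional families; all the others have $K_0\cong K_1\cong\IZ$.
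\end{abstract}

\maketitle

\section{Introduction}

In this paper we extend Spielberg's results on the Baumslag-Solitar monoids (\cite{spiBS}) to all monoids $\Lambda=\langle S\mid u=v\rangle^+$, where $S$ is finite and $u$, $v$ are nonempty words with different first letters and different last letters. These are exactly the nontrivial one-relator presentations that define categories of paths, and $\Lambda$ embeds in the group $\Gamma$ with the same presentation (\cite{adian}; see also \cite{los}, \S2.1). For the relations $ab^c=b^da$ and $a=b^dab^c$, Spielberg found the boundary, presented the Cuntz-Krieger algebra $C^*(\Lambda)$, computed its $K$-theory, and showed that it is a Kirchberg algebra precisely when $d\nmid c$. His arguments rest on the normal form in an HNN extension. Ours use no normal form, and place no further condition on $u$ and $v$.

The closest later work is that of Li, Omland and Spielberg (\cite{los}). They assume that $\Lambda$ has least common extensions, and verify this for homogeneous presentations. For $|S|\ge3$ they show that the reduced boundary algebra is simple and purely infinite, and that it is the quotient of the reduced Toeplitz algebra by the compact operators. Its $K$-theory then follows from a theorem of Li (\cite{li}). They also study certain reversible monoids. Their description of the boundary needs a word none of whose prefixes ends a relator (\cite{los}, Theorem 3.1). With two generators there is no such word, since each letter ends a relator. Chen and Li (\cite{chenli}) generalize \cite{spiBS} in another direction, to graphs of monoids, and nuclearity for some one-relator monoids is proved in \cite{los} and \cite{hnsy}. To our knowledge the general two-generator case has not been treated before.

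Here is the answer for two generators. If $\Lambda$ is reversible, that is, if any two elements have a common extension, then $C^*(\Lambda)=C^*(\Gamma)$. Suppose that $\Lambda$ is neither reversible nor a Baumslag-Solitar monoid. We prove that $K_0(C^*(\Lambda))\cong K_1(C^*(\Lambda))\cong\IZ$, unless one side of the relation is $b^da$ or $a^db$ with $d\ge2$, or the relation is
\[
(ab)^mb=(ba)^na\qquad\text{or}\qquad(ab)^ma^2=(ba)^nb^2 .
\]
In these exceptional cases we compute the groups as well (Theorem \ref{t.kthy}). In every case $C^*(\Lambda)$ is obtained from the Toeplitz algebra by imposing one or two explicit relations (Theorem \ref{t.relations}), and the reduced algebra is simple and purely infinite (Theorem \ref{t.simple}). Two questions are left open. We give no procedure for deciding whether a given relation is reversible. We also do not characterize nuclearity, which can fail (Remark \ref{r.nonnuclear}), although we give a sufficient condition (Corollary \ref{c.kirchberg}).

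The paper is arranged as follows. We begin by showing that least common extensions always exist, and by analyzing exhaustive sets with two elements. Next we consider an infinite directed hereditary set outside the boundary. We show that the edges leaving it lie on finitely many ``tracks''. This forces the set to be eventually periodic, and a count in a finite quotient then determines the relation. The boundary and the presentation follow. In the last section we compute the $K$-theory and establish the structural properties.

We end the introduction with the notation and the results that we quote. Let $\Lambda$ be a submonoid of a countable group $\Gamma$ with $\Lambda\cap\Lambda^{-1}=\{e\}$. Write $\alpha\le\beta$, and say that $\beta$ \textit{extends} $\alpha$, if $\beta\in\alpha\Lambda$. Put $[\beta]=\{\alpha\in\Lambda:\alpha\le\beta\}$. We say that $\alpha$ \textit{meets} $\beta$ if they have a common extension, and write $\alpha\perp\beta$ if not. Assume that elements which meet have a least common extension $\alpha\vee\beta=\alpha(\alpha\bs\beta)$. A set $F$ is \textit{exhaustive} if each element of $\Lambda$ meets an element of $F$. In that case $\alpha\bs F=\{\alpha\bs f:f\in F \text{ meets }\alpha\}$ is exhaustive, and so is any set obtained from $F$ by replacing elements with smaller ones.

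Let $\Lambda^*\subseteq\{0,1\}^\Lambda$ be the compact space of nonempty directed hereditary subsets of $\Lambda$. The \textit{boundary} $\partial\Lambda$ is the closure of the set of maximal ones. For $x\in\Lambda^*$ put $\alpha x=\bigcup_{\beta\in x}[\alpha\beta]$, and for $\alpha\in x$ define the \textit{shift} $\sigma^\alpha x=\{\beta:\alpha\beta\in x\}$. The group $\Gamma$ acts partially on $\Lambda^*$, by $gx=(g\beta)\sigma^\beta x$ whenever $\beta\in x$ and $g\beta\in\Lambda$. The groupoid $G$ of $\Lambda$ defined in \cite{spi} is the groupoid of this action. We put
\[
\CT C^*(\Lambda)=C^*(G),\qquad C^*(\Lambda)=C^*(G|_{\partial\Lambda}),\qquad C^*_r(\Lambda)=C_r^*(G|_{\partial\Lambda}).
\]
The last algebra is the boundary quotient of \cite{los}. Let $Y(\alpha)=\{x\in\partial\Lambda:\alpha\in x\}=\alpha\,\partial\Lambda$. A finite set $F$ is exhaustive if and only if the sets $Y(f)$, $f\in F$, cover $\partial\Lambda$. Each nonempty open subset of $\partial\Lambda$ contains some $Y(\alpha)$. The next theorem is a special case of \cite{spi}, Theorems 6.3 and 7.8.

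\begin{Theorem}\label{t.spi}
\begin{enumerate}
\item $\CT C^*(\Lambda)$ is universal for isometries $T_\alpha$, $\alpha\in\Lambda$, such that $T_\alpha T_\beta=T_{\alpha\beta}$, and $T_\alpha T_\alpha^*T_\beta T_\beta^*$ equals $T_{\alpha\vee\beta}T_{\alpha\vee\beta}^*$ if $\alpha$ meets $\beta$, and $0$ otherwise.
\item $x\in\partial\Lambda$ if and only if $\alpha F\cap x\ne\emptyset$ for all $\alpha\in x$ and all finite exhaustive sets $F$.
\end{enumerate}
\end{Theorem}

Here $T_\alpha T_\alpha^*$ is the characteristic function of $\{x:\alpha\in x\}$.

A family of compact open subsets of a space is a \textit{regular basis} if it is closed under nonempty intersections, generates the ring of all compact open sets, and has no member that is a finite union of strictly smaller members. We use the following theorem of Li (\cite{li}, Theorem 1.2 and Corollary 1.4).

\begin{Theorem}\label{t.li}
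Suppose that $\Gamma$ satisfies the Baum-Connes conjecture with coefficients.
\begin{enumerate}
\item $K_0(C_r^*(G))=\IZ[1]\cong\IZ$ and $K_1(C_r^*(G))=0$.
\item Let $\Gamma$ act partially on a totally disconnected compact metrizable space $X$, and let $\mathcal V$ be a family of nonempty compact open sets. Suppose that, for each $g$, the members of $\mathcal V$ contained in the domain of $g$ form a regular basis for that domain, and that $g$ maps them into $\mathcal V$. Then the natural embeddings induce an isomorphism $\bigoplus_VK_*(C_r^*(\Gamma_V))\cong K_*(C(X)\rtimes_r\Gamma)$, where $V$ runs over representatives of the orbits in $\mathcal V$, and $\Gamma_V$ is the stabilizer of $V$.
\end{enumerate}
\end{Theorem}

One-relator groups satisfy this hypothesis, and they are $K$-amenable (\cite{bbv}). Hence full and reduced crossed products by such a group have canonically isomorphic $K$-theory (\cite{cuntz}). The same holds for partial actions, by passing to the Morita enveloping action (\cite{abadie}). We may therefore compute with the full algebras, for which every closed invariant set gives an exact sequence.

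\section{The category of paths of a one-relator group}

From now on $\Lambda=\langle S\mid u=v\rangle^+$ is as in the introduction, $u$ begins with $a$, and $v$ begins with $b$. A word and the element it represents are written alike, and $\equiv$ denotes equality of words. Put $\bar a=b$, $\bar b=a$, $R_a\equiv u$ and $R_b\equiv v$. Let $w\in\Lambda$ be the common value of $u$ and $v$. Deleting the first letter of a word $R$ gives $R'$, and deleting the last letter gives $R^-$.

For words $X$ and $Y$, let $\delta(X,Y)\le\infty$ be the least number of substitutions $AuB\leftrightarrow AvB$ needed to pass from $X$ to $Y$. The first lemma is due to Adian; we need it in a quantitative form.

\begin{Lemma}\label{l.adian}
Let $s,t\in S$.
\begin{enumerate}
\item $\delta(sX,sY)=\delta(X,Y)$.
\item If $s\ne t$ and $\delta(sX,tY)<\infty$, then $\{s,t\}=\{a,b\}$, and there is a word $Z$ with $\delta(X,R_s'Z)+\delta(R_t'Z,Y)<\delta(sX,tY)$.
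\end{enumerate}
\end{Lemma}

\begin{proof}
The first letter of a word changes exactly when a substitution is made at its left end. So both statements follow once we know that a shortest derivation has at most one such step. We prove this by induction on the length $n$ of the derivation. If there are two such steps, then two successive ones give a segment
\[
R_sZ\to R_{\bar s}Z\to\cdots\to R_{\bar s}Z_1\to R_sZ_1
\]
of length $m+2\le n$. By induction, (1) holds for distances less than $n$, so $\delta(Z,Z_1)\le m$. Then $\delta(R_sZ,R_sZ_1)\le m$, and the derivation was not shortest.
\end{proof}

In particular $a\vee b=w$, and no other two distinct letters meet. The next proof follows the pattern of Dehornoy's completeness argument for subword reversing (\cite{dehornoy}), with $\delta$ in place of a length function on $\Lambda$. It removes the standing hypothesis of \cite{los}.

\begin{Proposition}\label{p.lcm}
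Any two elements of $\Lambda$ that meet have a least common extension.
\end{Proposition}

\begin{proof}
Let $\delta(AX,BY)=n<\infty$. We show, by induction on $n$ and then on $|A|+|B|$, that there are words $P$, $Q$, $Z$ such that
\[
AP=BQ=A\vee B\qquad\text{and}\qquad\delta(X,PZ)+\delta(QZ,Y)\le n .
\]
This is clear if $A$ or $B$ is empty. If they have the same first letter, cancel it by Lemma \ref{l.adian}(1). Otherwise we may take $A\equiv aA_1$ and $B\equiv bB_1$. There is $Z_0$ such that $n_1=\delta(A_1X,u'Z_0)$ and $n_2=\delta(v'Z_0,B_1Y)$ satisfy $n_1+n_2<n$. The inductive hypothesis gives
\begin{align*}
A_1P_1&=u'Q_1=A_1\vee u', & \delta(X,P_1Z_1)+\delta(Q_1Z_1,Z_0)&\le n_1,\\
B_1P_2&=v'Q_2=B_1\vee v', & \delta(Z_0,Q_2Z_2)+\delta(P_2Z_2,Y)&\le n_2.
\end{align*}
Put $n_3=\delta(Q_1Z_1,Z_0)+\delta(Z_0,Q_2Z_2)<n$. A third application gives
\[
Q_1W_1=Q_2W_2=Q_1\vee Q_2,\qquad\delta(Z_1,W_1Z)+\delta(W_2Z,Z_2)\le n_3 .
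\]
Since $A\Lambda\cap B\Lambda\subseteq w\Lambda$, we have $A\Lambda\cap B\Lambda=wQ_1\Lambda\cap wQ_2\Lambda=wQ_1W_1\Lambda$. Take $P\equiv P_1W_1$ and $Q\equiv P_2W_2$. The triangle inequality gives $\delta(X,PZ)+\delta(QZ,Y)\le n_1+n_2$.
\end{proof}

Following Crisp and Laca (\cite{crisplaca}), the \textit{core} of $\Lambda$ is the set of $\alpha$ for which $\{\alpha\}$ is exhaustive. A product $\alpha\beta$ lies in the core if and only if both factors do. So the core is generated by the letters it contains, and $\Lambda$ is reversible exactly when it contains all of them. If $|S|\ge3$ the core is trivial. Put $B=\{b^n:n\ge0\}$.

\begin{Lemma}\label{l.core}
Let $S=\{a,b\}$.
\begin{enumerate}
\item If the core is $B$, then $u\equiv ab^c$ for some $c\ge0$.
\item If $u\equiv a$ or $u\equiv ab$, then $b$ is in the core.
\item The relations $a^2=b^m$ and $a^2=bab$ define reversible monoids.
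\end{enumerate}
\end{Lemma}

\begin{proof}
For (1), $u'=a\bs b$ is in the core because $b$ is. In (2) we have $a^nb\in b\Lambda$ for all $n$, so $\alpha b\in b\Lambda$ for all $\alpha$. For (3), put $z=a^2$ in the first case and $z=a^3$ in the second. Then $z$ is central and extends both $a$ and $b$. Hence $z^n$ extends every word of length $n$.
\end{proof}

Thus if $S=\{a,b\}$ and the core is trivial, each $R_s$ either has length at least three or equals $ss$, and the latter happens for at most one $s$.

Call a pair of nonempty words \textit{linked} if it is exhaustive and its two members meet. The pair $\{a,b\}$ is linked. The following lemma limits the other possibilities.

\begin{Lemma}\label{l.linked}
Let $S=\{a,b\}$, and suppose that the core is trivial. If $r$ is a nonempty word and $\{sr,\bar s\}$ is linked, then $R_s\equiv ss$ and $r\equiv\bar s$.
\end{Lemma}

\begin{proof}
The members of a linked pair begin with different letters, since no letter is exhaustive. Define the \textit{cost} of a linked pair $\{A,C\}$ to be $\min_{X,Y}\delta(AX,CY)$. Suppose that $\{tA,C\}$ is linked, with $t$ a letter and $A$ nonempty. Then $\{A,t\bs C\}$ is exhaustive and $R_t'\le t\bs C$. By Lemma \ref{l.adian}(2), $\{A,R_t'\}$ is therefore linked and has smaller cost. We call this \textit{reducing along} $tA$.

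We claim that if $|R_s|\ge3$, then $R_s'$ belongs to no linked pair. If not, take a counterexample of least cost, allowing either value of $s$. Write $R_s'\equiv tW$. Reducing along $tW$ gives the linked pair $\{W,R_t'\}$, so $|R_t|=2$ by minimality. Hence $t=\bar s$, $R_t\equiv tt$, and $W$ begins with $s$. If $|W|\ge2$, reducing along $W$ gives a pair of smaller cost containing $R'_s$. So $W\equiv s$, and the relation is $tt=sts$. This contradicts Lemma \ref{l.core}(3), and the claim is proved.

Now let $\{sr,\bar s\}$ be linked. Then $\{r,R_s'\}$ is linked, so $R_s\equiv ss$ and $|R_{\bar s}|\ge3$. Thus $r$ begins with $\bar s$. If $|r|\ge2$, reducing along $r$ gives a linked pair containing $R'_{\bar s}$, contrary to the claim.
\end{proof}

\begin{Definition}\label{d.types}
Let $S=\{a,b\}$. We distinguish the following types of relation, each up to interchanging $a$ and $b$.
\begin{description}
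\item[(BS)] $ab^c=b^da$ or $a=b^dab^c$, where $c\ge1$ and $d\ge2$.
\item[(E1)] $u=b^da$, where $d\ge2$ and $u$ is not of the form $ab^c$ or $a^cb$.
\item[(E2)] $a^cb=b^da$, where $c,d\ge2$.
\item[(E3)] $(ab)^mb=(ba)^na$ with $m,n\ge1$, or $(ab)^ma^2=(ba)^nb^2$ with $m,n\ge0$ and $m+n\ge1$.
\item[(O)] Any other relation for which $\Lambda$ is not reversible.
\end{description}
\end{Definition}

By \cite{spiBS}, Proposition 2.10, the core is $B$ in type (BS), while the same relations with $d=1$ are reversible. We will see that the core is trivial in types (E1)--(E3).

\section{Directed hereditary subsets of $\Lambda$}

The point $[e]$ of $\Lambda^*$ is isolated, since it is the only one containing no letter. Its orbit is $\{[\alpha]:\alpha\in\Lambda\}$. Let $\Lambda^\infty$ be the complement of this orbit. It is a closed invariant set containing $\partial\Lambda$, and it consists of the points with no maximal element. We must find $\Lambda^\infty\setminus\partial\Lambda$.

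A finite exhaustive set $F$ is a \textit{barrier} for $x\in\Lambda^\infty$ if $F\cap x=\emptyset$ and each element of $F$ meets each element of $x$. In that case $\alpha\bs F$ is a barrier for $\sigma^\alpha x$, for every $\alpha\in x$.

\begin{Lemma}\label{l.barrier}
If $x\in\Lambda^\infty\setminus\partial\Lambda$, then some shift of $x$ has a barrier. If $|S|\ge3$, then $\partial\Lambda=\Lambda^\infty$.
\end{Lemma}

\begin{proof}
By Theorem \ref{t.spi}(2) we may assume, after a shift, that $x$ contains no element of some finite exhaustive set $F$. Since $x$ is directed, there is $\alpha\in x$ such that every $f\in F$ which meets $\alpha$ meets all elements of $x$. Then $\alpha\bs F$ is a barrier for $\sigma^\alpha x$.

Let $|S|\ge3$, and suppose that $F$ is a barrier for $x$. Choose a letter $s\in x$ and a letter $t\perp s$. Some $f\in F$ meets $t$, and the first letter of $f$ then meets both $s$ and $t$. But meeting is an equivalence relation on letters.
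\end{proof}

Until Theorem \ref{t.boundary} we assume that $S=\{a,b\}$.

\begin{Definition}
An \textit{exit} of $x\in\Lambda^\infty$ is a pair $(\alpha,s)$ with $\alpha\in x$, $s\in S$ and $\alpha s\notin x$. Its \textit{base} is $\alpha$ and its \textit{tip} is $\alpha s$. For such a pair we have $\alpha\bar s\in x$ and $\alpha w\notin x$. So there is a unique factorization $R_{\bar s}\equiv p\,t\,r$, with $t$ a letter, such that $\alpha p\in x$ and $\alpha pt\notin x$. Put
\[
N(\alpha,s)=(\alpha p,t),
\]
and call $r$ the \textit{remainder} of $(\alpha,s)$. The \textit{track} of an exit $\eps$ is the sequence $\eps,N\eps,N^2\eps,\dots$. Two exits are \textit{equivalent} if their tracks intersect. If a word $f$ represents an element outside $x$, then $\eps(f)$ denotes the exit at which its prefixes leave $x$.
\end{Definition}

The word $p$ is nonempty, so the bases increase strictly along a track. Following a relator up to the first mismatch is also the basic step of Adian's divisibility algorithm (see \cite{nyberg}).

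\begin{Lemma}\label{l.tracks}
Let $x\in\Lambda^\infty$, and let $f$ be a word with $f\notin x$.
\begin{enumerate}
\item Exits whose tips meet are equivalent.
\item If $f$ meets $\beta\in x$, then some exit on the track of $\eps(f)$ has base extending $\beta$.
\item Let $(\alpha,s)$ be an exit such that $f$ meets $\alpha$ and $\alpha\bs f\notin\bar s\Lambda$. Then $(\alpha,s)$ lies on the track of $\eps(f)$. Moreover $\beta w\le\alpha\vee f$ for every exit $(\beta,t)$ that precedes it on this track.
\end{enumerate}
\end{Lemma}

\begin{proof}
Fix $\mu\notin x$, and let $\mathcal E$ be the set of exits with tip in $[\mu]$. These are the exits $\eps(W)$ for the words $W$ representing $\mu$. Join $\eps$ to $N\eps$ whenever both lie in $\mathcal E$. We claim that the resulting graph is connected. It suffices to compare two words $AuC$ and $AvC$. If $A\notin x$ or $Aw\in x$, they leave $x$ at the same exit. Otherwise exactly one of $Aa$, $Ab$ lies in $x$. If $As\notin x$, then $\eps(AR_sC)=(A,s)$ and $\eps(AR_{\bar s}C)=N(A,s)$. This proves the claim, and (1) follows.

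For (2), take $\mu=\beta\vee f$. A word for $\mu$ that passes through $\beta$ leaves $x$ at an exit whose base extends $\beta$. This exit is equivalent to $\eps(f)$.

For (3), take $\mu=\alpha\vee f$. Since $\mu\ne\alpha$ and $\alpha\bar s\not\le\mu$, we have $(\alpha,s)\in\mathcal E$ and $N(\alpha,s)\notin\mathcal E$. Consider the exits whose tracks reach $(\alpha,s)$ without leaving $\mathcal E$. They form a union of components of $\mathcal E$, so they make up all of $\mathcal E$. This includes $\eps(f)$. Finally, if $(\beta,t)$ and $N(\beta,t)$ both lie in $\mathcal E$, then $\mu$ extends both $\beta t$ and $\beta\bar t$, and hence $\beta w$.
\end{proof}

\begin{Lemma}\label{l.remainder}
Suppose that the core is trivial and that $x$ has a barrier $F$, whose elements we represent by fixed words.
\begin{enumerate}
\item Every exit of $x$ lies on the track of $\eps(f)$ for some $f\in F$.
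\item All but finitely many exits of $x$ have empty remainder.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Let $(\alpha,s)$ be an exit. The set $\alpha\bs F$ is exhaustive and $\{\bar s\}$ is not. So $\alpha\bs f\notin\bar s\Lambda$ for some $f\in F$, and Lemma \ref{l.tracks}(3) applies.

(2) Call an exit \textit{regular} if it has exactly one preimage under $N$ and is not one of the $\eps(f)$. By (1), an exit with two preimages is the first common point of two of finitely many tracks. So only finitely many exits are not regular. It is therefore enough to treat an exit $(\beta,t)$ for which $(\alpha,s)=N(\beta,t)$ and $(\alpha_1,s_1)=N(\alpha,s)$ are both regular. Let $r$ and $r_1$ be the remainders of $(\beta,t)$ and $(\alpha,s)$, so that
\[
\beta w=\alpha sr,\qquad\alpha w=\alpha_1s_1r_1 .
\]

Let $f\in F$ satisfy $\alpha\bs f\notin\bar s\Lambda$. The track of $\eps(f)$ passes through $(\alpha,s)$, and so by regularity through $(\beta,t)$. Lemma \ref{l.tracks}(3) gives $sr\le\alpha\bs f$. Thus each element of $\alpha\bs F$ extends $sr$ or $\bar s$, and $\{sr,\bar s\}$ is exhaustive. Such an $f$ exists, and it meets $\alpha\bar s\in x$. Hence $sr$ meets $\bar s$, and the pair is linked.

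Suppose that $r$ is nonempty. By Lemma \ref{l.linked}, $R_s\equiv ss$ and $r\equiv\bar s$. We repeat the argument one step later. If $\alpha_1\bs f\notin\bar s_1\Lambda$, the track of $\eps(f)$ passes through all three exits. So $\alpha_1\vee f$ extends both $\beta w=\alpha s\bar s$ and $\alpha w=\alpha ss$. It therefore extends
\[
\alpha s(\bar s\vee s)=\alpha sw=\alpha ws=\alpha_1s_1r_1s .
\]
As before, $\{s_1r_1s,\bar s_1\}$ is linked. Lemma \ref{l.linked} gives $R_{s_1}\equiv s_1s_1$ and $r_1s\equiv\bar s_1$. The first of these forces $s_1=s$, and then the second is impossible.
\end{proof}

For a nonempty word $\tau$ put $x_\tau=\bigcup_n[\tau^n]\in\Lambda^\infty$. We now come to the main step.

\begin{Proposition}\label{p.main}
Suppose that the core is trivial, and let $x\in\Lambda^\infty\setminus\partial\Lambda$. Then one of the following holds.
\begin{enumerate}
\item $u\equiv a^cb$ with $c\ge2$, and $x$ is in the orbit of $x_a$.
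\item $v\equiv b^da$ with $d\ge2$, and $x$ is in the orbit of $x_b$.
\item The relation is of type (E3), and $x$ is in the orbit of $x_{ab}$.
\end{enumerate}
\end{Proposition}

\begin{proof}
By Lemmas \ref{l.barrier} and \ref{l.remainder}, after a shift we may assume that $x$ has a barrier and that all its exits have empty remainder. Both properties pass to further shifts. For $\alpha\in\Lambda$ and $s\in S$ we then have
\begin{equation}\label{e.closed}
\alpha s\in x\quad\Longrightarrow\quad\alpha R_s^-\in x .
\end{equation}
Indeed, either $(\alpha,\bar s)$ is an exit or $\alpha w\in x$.

\smallskip\noindent\textit{Periodicity.}
If $u$ ends in $b$, put $\tau_b\equiv u^-$ and $\tau_a\equiv v^-$. If $u$ ends in $a$, put $\tau_b\equiv u^-v^-$ and $\tau_a\equiv v^-u^-$. Since the remainders are empty, the track of an exit $(\alpha,s)$ contains $(\alpha\tau_s^n,s)$ for all $n\ge0$. By Lemmas \ref{l.remainder}(1) and \ref{l.tracks}(2), the bases on any track are cofinal in $x$. Hence
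\begin{equation}\label{e.periodic}
\sigma^\alpha x=x_{\tau_s}\quad\text{for every exit }(\alpha,s).
\end{equation}
After one more shift we may assume that $x=x_\tau$, where $\tau$ is $\tau_a$ or $\tau_b$.

\smallskip\noindent\textit{A finite quotient.}
For $\gamma\in\Lambda$ we have $\gamma\in x$ if and only if $\tau\gamma\in x$. So left multiplication by $\tau$ maps exits injectively to exits and commutes with $N$. It permutes the finitely many equivalence classes of exits, and some power $\rho$ of $\tau$ fixes each class. Given an exit $\eps$, there are thus $i$ and $j$ with $\rho N^i\eps=N^j\eps$.

If $j\le i$, the base $\beta$ of $N^j\eps$ satisfies $\rho\beta\le\beta$. Then $\rho^n\le\beta$ for all $n$, which is impossible because $\beta\le\rho^{n_0}$ for some $n_0$. So $j>i$, and the bases on the track of $\eps$ lie in finitely many cosets $\langle\rho\rangle g$. By Lemma \ref{l.remainder}(1), the same is true of the bases of all exits.

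For each letter $s$ choose a word $q_s\perp s$. If $\alpha s\in x$ then $\alpha q_s\notin x$, so $\alpha p$ is the base of an exit for some prefix $p$ of $q_s$. It follows that the image $K$ of $x$ in the right $\Gamma$-set $\langle\rho\rangle\bs\Gamma$ is finite. For $\alpha\in x$ and any word $p$, we have $\langle\rho\rangle\alpha p\in K$ if and only if $\alpha p\in x$. Put $K_s=\{k\in K:ks\in K\}$. Then:
\begin{itemize}
\item[(a)] $K=K_a\cup K_b=K_aa\cup K_bb$, and $K_a\ne K_b$.
\item[(b)] If $pt$ is a prefix of $R_s^-$, with $t$ a letter, then $K_sp\subseteq K_t$.
\item[(c)] If $R_s$ ends in $t$ and $k\in K_s\setminus K_{\bar s}$, then $kR_s^-\in K\setminus K_t$.
\end{itemize}
In (a), the second equality holds because each $k$ is represented by an element of $x$ other than $e$, and $K_a\ne K_b$ because $x$ has an exit. Statements (b) and (c) follow from \eqref{e.closed}. Note that right multiplication by a word is injective.

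\smallskip\noindent\textit{The count.}
Suppose first that $|K_a|>|K_b|$. By (b), $u^-$ does not contain $b$. If $u$ ended in $a$, then (c) would give an injection of $K_a\setminus K_b$ into $K_b\setminus K_a$. So $u\equiv a^cb$, and $c\ge2$ by Lemma \ref{l.core}(2). There is an exit of the form $(\alpha,b)$, and \eqref{e.periodic} gives (1). In the same way $|K_a|<|K_b|$ gives (2).

Now let $|K_a|=|K_b|$, so that the inclusions in (b) are equalities. If two consecutive letters $tt_1$ occur in $u^-$ or $v^-$, then $K_tt=K_{t_1}$. Since $K_a\ne K_b$, the letter $t_1$ is determined by $t$; we write $t_1=\nu(t)$. This defines $\nu(t)$ whenever $|R_t|\ge3$. Suppose that $R_t\equiv tt$, say $u\equiv a^2$, and that $\nu(a)$ is not defined. Then $v$ ends in $b$, and $v^-$ is $b^m$ or $ba$. Lemma \ref{l.core}(3) excludes both. So $\nu$ is defined on both letters.

If $\nu(a)=\nu(b)$, then (a) gives $K=K_{\nu(a)}$, whence $K_a=K_b$. Thus $\nu$ is a permutation. Let $tt_1$ be the last two letters of $R_s$. Then $K_sR_s^-=K_tt=K_{\nu(t)}$. Since $K_s\setminus K_{\bar s}$ is nonempty, (c) shows that $t_1\ne\nu(t)$. So each relator follows the rule $\nu$ up to its last letter, and breaks it there.

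If $\nu$ is the identity, then $u\equiv a^cb$. Otherwise $u^-$ and $v^-$ are alternating words, and each relator ends by repeating a letter. As $a^2=b^2$ is excluded, the relation is then of type (E3), and $\tau_b$ is a power of $ab$. There is an exit of the form $(\alpha,b)$, so \eqref{e.periodic} gives (1) or (3) respectively.
\end{proof}

We next show that these points do lie outside the boundary. If $v\equiv b^da$ with $d\ge2$, put $F_b=\{b^ja:0\le j<d\}$. Define $F_a$ symmetrically if $u\equiv a^cb$ with $c\ge2$. For the two relations of type (E3) put, respectively,
\begin{align*}
F_{ab}&=\{(ab)^jb:0\le j<m\}\cup\{(ab)^ja^2:0\le j<n\},\\
F_{ab}&=\{(ab)^jb:0\le j\le n\}\cup\{(ab)^ja^2:0\le j<m\}.
\end{align*}
In both cases $|F_{ab}|=\tfrac12(|u|+|v|)-1\ge2$.

\begin{Lemma}\label{l.isolated}
Let $\tau\in\{a,b,ab\}$, and suppose that $F_\tau$ is defined. Then $x_\tau$ is the set of prefixes of the infinite word $\tau\tau\cdots$, and
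\[
\Lambda\setminus x_\tau=\bigsqcup_{f\in F_\tau}f\Lambda .
\]
The point $x_\tau$ is isolated in $\Lambda^\infty$, lies outside $\partial\Lambda$, and has isotropy group $\langle\tau\rangle$. In types (E1)--(E3) the core is trivial.
\end{Lemma}

\begin{proof}
The word $\tau\tau\cdots$ contains neither $u$ nor $v$, which gives the first statement. So $x_\tau$ has one exit $\eps_j$ with base of length $j$, for each $j\ge0$. If $\tau=b$, then $N\eps_j=\eps_{j+d}$, and similarly if $\tau=a$. If $\tau=ab$, then $N\eps_j$ is $\eps_{j+|u|-1}$ for even $j$ and $\eps_{j+|v|-1}$ for odd $j$. In each case $N$ is injective, and $F_\tau$ consists of the tips of the exits outside its range.

These exits are inequivalent, so no two elements of $F_\tau$ meet, by Lemma \ref{l.tracks}(1). All remainders are empty, so the tip of $N\eps_j$ extends the tip of $\eps_j$. Hence every element outside $x_\tau$ extends an element of $F_\tau$. This proves the displayed formula.

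It follows that $F_\tau$ is exhaustive, and that $x_\tau$ is the only point of $\Lambda^\infty$ containing no element of $F_\tau$. So $x_\tau$ is isolated and is not in $\partial\Lambda$. Two of its shifts agree exactly when the lengths are congruent modulo $|\tau|$, which gives the isotropy group.

Finally, no element of $F_\tau$ is in the core, since $|F_\tau|\ge2$. In type (E1) this excludes $a$, and Lemma \ref{l.core}(1) then excludes $b$. In types (E2) and (E3) it excludes $b$, and $a$ is excluded by symmetry.
\end{proof}

It remains to consider a core that is neither trivial nor all of $\Lambda$.

\begin{Proposition}\label{p.core}
Suppose that the core is $B$ and that the relation is not of type (BS).
\begin{enumerate}
\item Every finite exhaustive set contains an element of $B$.
\item $\partial\Lambda=\{x\in\Lambda^*:\alpha b\in x\text{ for all }\alpha\in x\}$.
\item No power $b^n$ with $n\ne0$ acts trivially on $\partial\Lambda$.
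\end{enumerate}
\end{Proposition}

\begin{proof}
By Lemma \ref{l.core}(1), $u\equiv ab^c$. If $v$ does not contain $a$, then $c=0$ and $\Lambda=B$. If $v$ contains $a$ once, the relation is a Baumslag-Solitar relation, so it is reversible or of type (BS). Hence $v\equiv b^dab^{d_1}av_1$, with $d\ge1$ and $d_1\ge0$.

We have $Y(\alpha b)=Y(\alpha)$ and $Y(\alpha a)\subsetneq Y(\alpha)$ for all $\alpha$. Therefore
\[
Y(a)=Y(u)=Y(v)\subseteq Y(b^dab^{d_1}a)\subsetneq Y(b^dab^{d_1})=Y(b^da).
\]
Thus $Y(b^ja)\subsetneq Y(b^{j+d}a)$ for all $j\ge0$. In particular $b^{nd}$ moves $Y(a)$ for every $n\ge1$, which proves (3).

The set $B$ is a point of $\Lambda^\infty$. Its exits are the pairs $(b^j,a)$, and $N(b^j,a)=(b^{j+d},a)$. By Lemma \ref{l.tracks}(1), $b^ia\perp b^ja$ unless $i\equiv j\pmod d$. Let $F$ be a finite set disjoint from $B$. There is $J$ such that each element of $F$ extends some $b^ja$ with $j\le J$. A point of $Y(b^{J+d}a)\setminus Y(b^Ja)$ lies in none of the sets $Y(b^ja)$, $j\le J$. So $F$ is not exhaustive. This proves (1), and (2) follows from Theorem \ref{t.spi}(2).
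\end{proof}

We now allow any finite $S$ again.

\begin{Theorem}\label{t.boundary}
Suppose that $\Lambda$ is not reversible and not of type (BS).
\begin{enumerate}
\item If $|S|\ge3$, or if $\Lambda$ is of type (O) with trivial core, then $\partial\Lambda=\Lambda^\infty$.
\item If $\Lambda$ is of type (O) with nontrivial core, then, up to interchanging $a$ and $b$, the core is $B$ and $\partial\Lambda$ is given by Proposition \ref{p.core}(2).
\item The set $\Lambda^\infty\setminus\partial\Lambda$ is the orbit of $x_b$ in type (E1), the disjoint union of the orbits of $x_a$ and $x_b$ in type (E2), and the orbit of $x_{ab}$ in type (E3).
\end{enumerate}
\end{Theorem}

\begin{proof}
A relation as in Proposition \ref{p.main}(1) or (2) is of type (BS), (E1) or (E2). With this observation the theorem follows from Lemmas \ref{l.barrier} and \ref{l.isolated} and Propositions \ref{p.main} and \ref{p.core}.
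\end{proof}

The Cuntz-Krieger relations, one for each finite exhaustive set, now reduce to at most two. Type (BS) is covered by \cite{spiBS}, Theorem 3.23.

\begin{Theorem}\label{t.relations}
Suppose that $\Lambda$ is not reversible and not of type (BS). Then $C^*(\Lambda)$ is universal for isometries $T_\alpha$ satisfying the relations of Theorem \ref{t.spi}(1) and, in the three cases of Theorem \ref{t.boundary} respectively,
\begin{enumerate}
\item $\sum_{s\in S}T_sT_s^*-T_wT_w^*=1$;
\item $T_bT_b^*=1$;
\item $\sum_{f\in F_\tau}T_fT_f^*=1$, for $\tau=b$ in type (E1), for $\tau=a$ and $\tau=b$ in type (E2), and for $\tau=ab$ in type (E3).
\end{enumerate}
\end{Theorem}

\begin{proof}
The kernel of $\CT C^*(\Lambda)\to C^*(\Lambda)$ is the ideal generated by $C_0(\Lambda^*\setminus\partial\Lambda)$. In each relation, $1$ minus the left side is the characteristic function of a compact open set. These sets are $\{[e]\}$, $\{x:b\notin x\}$, and $\{[\alpha]:\alpha\in x_\tau\}\cup\{x_\tau\}$. By Theorem \ref{t.boundary}, in each case their translates cover exactly $\Lambda^*\setminus\partial\Lambda$. So the characteristic functions generate the kernel.
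\end{proof}

\begin{Remark}\label{r.nonreversible}
Lemma \ref{l.tracks}(1) often shows directly that $\Lambda$ is not reversible. For example, let $S=\{a,b\}$, and let $u$ begin with $a^nb$, where $n\ge2$. Then $x_a=\{a^j:j\ge0\}$ and $N(a^j,b)=(a^{j+n},b)$. Hence $b\perp ab$, whatever $v$ may be.
\end{Remark}

\section{$K$-theory}

Let $Q=C^*(G|_{\Lambda^\infty})$. The point $[e]$ is isolated and has trivial isotropy, so there is an exact sequence
\[
0\longrightarrow\CK\longrightarrow\CT C^*(\Lambda)\longrightarrow Q\longrightarrow0 .
\]
A minimal projection of $\CK$ is $1-\sum_sT_sT_s^*+T_wT_w^*$. Its class in $K_0(\CT C^*(\Lambda))$ is $(2-|S|)[1]$. By Theorem \ref{t.li}(1), it follows that $K_0(Q)\cong\IZ/(|S|-2)\IZ$, with generator $[1]$. It also follows that $K_1(Q)=0$ if $|S|\ge3$, while for $|S|=2$ the index map $K_1(Q)\to K_0(\CK)=\IZ$ is an isomorphism.

\begin{Lemma}\label{l.ideal}
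In the situation of Lemma \ref{l.isolated}, let $J_\tau$ be the ideal of $Q$ given by the orbit of $x_\tau$. Then $K_0(J_\tau)\cong K_1(J_\tau)\cong\IZ$. The map $K_i(J_\tau)\to K_i(Q)\cong\IZ$ is multiplication by $1-|F_\tau|$ for $i=0$, and by $\pm|\tau|$ for $i=1$.
\end{Lemma}

\begin{proof}
Let $P=1-\sum_{f\in F_\tau}T_fT_f^*$ and $V=T_\tau P$ in $\CT C^*(\Lambda)$, and let $p$ and $U$ be their images in $Q$. The projection $p$ is the characteristic function of $\{x_\tau\}$, so it is full in $J_\tau$. The corner $pJ_\tau p$ is $C^*(\langle\tau\rangle)\cong C(\IT)$, generated by the unitary $U$. Thus $[p]$ generates $K_0(J_\tau)$ and $[U+1-p]$ generates $K_1(J_\tau)$. In $K_0(Q)$ we have $[p]=(1-|F_\tau|)[1]$.

Next, $V^*V=P$, and $P-VV^*$ is the characteristic function of the set of points $[\alpha]$ with $\alpha$ a proper prefix of $\tau$. So $V+1-P$ is an isometry lifting $U+1-p$, and its defect projection has rank $|\tau|$ in $\CK$.
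\end{proof}

\begin{Theorem}\label{t.kthy}
The algebras $C^*(\Lambda)$ and $C_r^*(\Lambda)$ have the same $K$-theory. If $\Lambda$ is not reversible, it is given by the following table, in which $[1]$ corresponds to $1$ or $(1,0)$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l|l}
 & K_0 & K_1\\ \hline
|S|\ge3 & \IZ/(|S|-2)\IZ & 0\\
\textup{(O)} & \IZ & \IZ\\
\textup{(E1)} & \IZ/(d-1)\IZ & 0\\
\textup{(E2)} & \IZ/\gcd(c-1,d-1)\IZ\oplus\IZ & \IZ\\
\textup{(E3)} & \IZ/\bigl(\tfrac12(|u|+|v|)-2\bigr)\IZ & \IZ/2\IZ\\
\textup{(BS)},\ ab^c=b^da,\ c\ge2 & \IZ/(d-1)\IZ & \IZ/(c-1)\IZ\\
\textup{(BS)},\ ab=b^da & \IZ/(d-1)\IZ\oplus\IZ & \IZ\\
\textup{(BS)},\ a=b^dab^c & \IZ/(d-1)\IZ & \IZ/(c+1)\IZ
\end{array}
\]
If $\Lambda$ is reversible, then $K_1$ is the abelianization of $\Gamma$, and $K_0$ is $\IZ^2$ or $\IZ$ according as $u$ is or is not a rearrangement of $v$.
\end{Theorem}

\begin{proof}
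The first statement was explained after Theorem \ref{t.li}. The last three rows are \cite{spiBS}, Theorem 4.8. If $\Lambda$ is reversible, then $\partial\Lambda$ is a point and $C^*(\Lambda)=C^*(\Gamma)$. The group $\Gamma$ is torsion-free, since $uv^{-1}$ is not a proper power, and the result is in \cite{bbv}.

In case (1) of Theorem \ref{t.boundary} we have $C^*(\Lambda)=Q$, whose $K$-theory was found above.

In case (3) we have $C^*(\Lambda)=Q/J$, where $J$ is $J_b$, $J_a\oplus J_b$ or $J_{ab}$. Writing $\iota_i$ for the map $K_i(J)\to K_i(Q)$, we obtain exact sequences
\[
0\longrightarrow\operatorname{coker}\iota_i\longrightarrow K_i(C^*(\Lambda))\longrightarrow\ker\iota_{1-i}\longrightarrow0 .
\]
By Lemma \ref{l.ideal}, in type (E1) we have $\iota_0=1-d$ and $\iota_1=\pm1$. In type (E2) the maps $\IZ^2\to\IZ$ are $\iota_0=(1-c,1-d)$ and $\iota_1=(\pm1,\pm1)$. In type (E3) we have $\iota_0=1-|F_{ab}|\ne0$ and $\iota_1=\pm2$. This gives the three corresponding rows.

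In case (2) we apply Theorem \ref{t.li}(2) to $\mathcal V=\{Y(\alpha):\alpha\in\Lambda\}$. This family is closed under nonempty intersections and generates the compact open subsets of $\partial\Lambda$. Suppose that $Y(\alpha)$ is a finite union of sets $Y(\alpha\gamma_i)$. Then the $\gamma_i$ form an exhaustive set. By Proposition \ref{p.core}(1) some $\gamma_i$ lies in $B$, so $Y(\alpha\gamma_i)=Y(\alpha)$. Thus $\mathcal V$ is a regular basis.

The domain of $g\in\Gamma$ is the union of the sets $Y(\beta)$ with $g\beta\in\Lambda$. By compactness and what we have just shown, any member of $\mathcal V$ inside this domain equals such a set $Y(\beta)$, and $gY(\beta)=Y(g\beta)$. So the hypotheses hold. There is a single orbit, that of $Y(e)=\partial\Lambda$. If $g$ stabilizes it, then $Y(\beta)=Y(g\beta)=\partial\Lambda$ for some $\beta$, so $\beta$ and $g\beta$ lie in $B$. The stabilizer is therefore $\langle b\rangle$. Hence the unital inclusion $C^*(\langle b\rangle)\to C_r^*(\Lambda)$ is an isomorphism in $K$-theory.
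\end{proof}

We turn to the structural properties. The reduction of topological freeness to the core in the next proof is due to Crisp and Laca (\cite{crisplaca}).

\begin{Theorem}\label{t.simple}
$C_r^*(\Lambda)$ is simple and purely infinite if and only if $\Lambda$ is neither reversible nor of type (BS) with $d\mid c$.
\end{Theorem}

\begin{proof}
In the reversible case $C_r^*(\Lambda)=C^*_r(\Gamma)$ has a tracial state. Type (BS) is settled by \cite{spiBS}, Theorem 3.22 and Corollary 4.10. In the remaining cases we show that $G|_{\partial\Lambda}$ is minimal, locally contracting and topologically free. The conclusion then follows from \cite{renault}, II.4.6, and \cite{ad}, Proposition 2.4.

Every nonempty open set contains some $Y(\alpha)$, and $Y(\alpha)=\alpha\,\partial\Lambda$ meets every orbit. This gives minimality. If $\gamma$ is not in the core, then $\alpha\gamma\alpha^{-1}$ maps $Y(\alpha)$ onto $Y(\alpha\gamma)\subsetneq Y(\alpha)$. This gives local contraction.

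Suppose that $g\in\Gamma$ fixes a nonempty open set pointwise. Then it fixes pointwise some $Y(\alpha)$ with $\beta=g\alpha\in\Lambda$, and so $Y(\alpha)=Y(\beta)$. Hence $\alpha\vee\beta=\alpha\gamma=\beta\gamma_1$ with $\gamma$ and $\gamma_1$ in the core. The element $\alpha^{-1}g\alpha=\gamma\gamma_1^{-1}$ acts trivially on $\partial\Lambda$. It equals $e$: this is immediate if the core is trivial, and follows from Proposition \ref{p.core}(3) otherwise. Thus $g=e$.
\end{proof}

\begin{Corollary}\label{c.kirchberg}
Suppose that $\Lambda$ is not reversible, that $|u|=|v|$, and that $\Gamma$ is word hyperbolic. Then $C^*(\Lambda)=C_r^*(\Lambda)$ is a unital Kirchberg algebra satisfying the UCT. It is therefore determined up to isomorphism by Theorem \ref{t.kthy}.
\end{Corollary}

\begin{proof}
There is a homomorphism $\Gamma\to\IZ$ sending each letter to $1$, so positive words are geodesics. Two elements of $x\in\partial\Lambda$ of equal length lie on geodesics from $e$ to a common extension. Their distance is thus bounded by a constant depending only on the Cayley graph. Hence all infinite paths from $e$ inside $x$ converge to one point $\pi(x)$ of the Gromov boundary $\partial\Gamma$. The map $\pi$ is continuous, and $\pi(\alpha x)=\alpha\pi(x)$.

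The action on $\partial\Gamma$ is amenable (\cite{adams}). Let $m_i:\partial\Gamma\to\operatorname{Prob}(\Gamma)$ be continuous approximately equivariant maps, each supported in a finite subset of $\Gamma$. The functions $x\mapsto m_i(\pi(x))(g)^{1/2}$ give Exel's approximation property for the partial action on $\partial\Lambda$. So the full and reduced crossed products coincide and are nuclear (\cite{exel}, Chapters 20 and 25). Then $G|_{\partial\Lambda}$ is amenable (\cite{bo}, Theorem 5.6.18), and the UCT holds (\cite{tu}). Baumslag-Solitar groups are not hyperbolic, so Theorem \ref{t.simple} applies.
\end{proof}

\begin{Remark}\label{r.nonnuclear}
Amenability, which holds for all the groupoids in \cite{spiBS}, can fail for a non-reversible relation. Consider $a^2b^2a^2=b^2a^2b^2$. By Remark \ref{r.nonreversible} and Lemma \ref{l.core}(1), it is of type (O) with trivial core, so $\partial\Lambda=\Lambda^\infty$. The group $\Gamma$ is obtained from the braid group $B_3=\langle a^2,b^2\rangle$ by adjoining two square roots, so it contains $B_3$. The element $z=(a^2b^2)^3$ commutes with $a^2$ and $b^2$ and extends both. Hence the nonamenable group $B_3$ fixes $x_z\in\partial\Lambda$. It follows that $C_r^*(\Lambda)$ is simple and purely infinite, but not nuclear.
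\end{Remark}

\end{document}
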